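\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Conjecture}{Conjecture}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\Nb{{\mathcal N}}
\def\conv{\operatorname{conv}}

\begin{document}

\title{Neighbors of the origin, Lawrence ideals, and a conjecture of Lov\'asz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neighbors of the origin of a generic integer matrix form Scarf's minimal test set for integer programming, and they index the minimal generators of the associated lattice ideal. Lov\'asz conjectured in 1989 that, in fixed dimension, they are the lattice points of a polynomial number of polytopes. This was known for two columns and for $4\times 3$ matrices. We settle the conjecture for every size. It holds for matrices with three columns and any number of rows. It fails for $m\times n$ matrices whenever $m>n\geq 4$, and there the number of polytopes needed can be exponential in the bit size.
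\end{abstract}

\maketitle

\section{Introduction}

Our subject is the shape of the set of minimal generators of a lattice ideal, viewed as a subset of the lattice.

\subsection{Neighbors of the origin}

Let $A$ be an $m\times n$ integer matrix such that $Ax\leq 0$ only for $x=0$. For $0\ne h\in\ZZ^n$, the smallest body of the form $\{Ax\leq b\}$ containing $0$ and $h$ is
\[
B(h)=\{x\in\RR^n: Ax\leq (Ah)^+\},
\]
where $u^+$ is the coordinatewise maximum of $u$ and $0$. The vector $h$ is a \emph{neighbor} of the origin if $B(h)$ has no lattice point in its interior. We write $\Nb(A)$ for the set of neighbors. The matrix is \emph{generic} if $Ah$ has no zero entry for any $h\in\Nb(A)$.

Neighbors were introduced by Scarf \cite{Sc1,Sc97}. Take one row of a generic matrix as an objective function and the others as constraints. Then the neighbors give the unique minimal set of moves that certifies optimality for every right-hand side.

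Already for $n=2$ there can be exponentially many neighbors in the bit size of $A$, but they lie on few line segments. Lov\'asz \cite{Lo} proposed that a similar description always exists (see also \cite{SW}). We use the following formulation, in which $\|A\|$ is the largest absolute value of an entry.

\begin{Conjecture}[Lov\'asz]
Fix $m$ and $n$. For every generic $m\times n$ integer matrix $A$, the set $\Nb(A)$ is the set of lattice points in a union of polytopes of dimension less than $n$, whose number is bounded by a polynomial in $\log\|A\|$.
\end{Conjecture}

The case $n=2$ is due to Scarf \cite{Sc2}. Shallcross \cite{Sh} proved the case of $4\times3$ matrices, with a quadratic number of polygons. In any fixed dimension the neighbors are \emph{contained} in polynomially many hyperplanes (see \cite{Lo,KLS}). Barvinok and Woods \cite{BW} proved that they have a short rational generating function, a property that the conjecture was also expected to explain. As far as we are aware, no other size has been decided.

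\subsection{Lattice ideals and Lawrence ideals}

The lattice $A\ZZ^n\subset\ZZ^m$ defines a binomial ideal. For generic $A$, the neighbors are the edges of the Scarf complex, which supports the minimal free resolution of this ideal \cite{PS,BS}.

Mohammadi and Shokrieh \cite{MS} resolve the lattice ideal of a graph Laplacian by examining the lattice points below each degree. They also pass to a Lawrence ideal \cite{BPS}, in which each coordinate occurs with both signs and the geometry is easier to read. They return to the smaller ring along a regular sequence, which preserves the syzygies.

Our construction in \S\ref{sec:law} borrows the passage to a Lawrence ideal. In \cite{MS}, total unimodularity keeps the Lawrence ideal simple. Once unimodularity is dropped, we can prescribe the lattice points below a family of degrees almost at will. We then return to ideals of dimension one by adjoining binomials of high degree, which leaves the prescribed degrees undisturbed.

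\subsection{Outline and results}

Our main result is that \emph{the conjecture of Lov\'asz holds for $m\times n$ matrices if and only if $n\leq3$.}

In \S\ref{sec:law} we show that the complement of any projection of the lattice points of a polytope occurs as a slice of the neighbors of a Lawrence matrix. In \S\ref{sec:gen} we transfer this to generic matrices with one more row than columns (Theorem~\ref{thm:univ}). Universality theorems for Markov bases in unbounded dimension go back to De Loera and Onn \cite{DO}. Here the dimension stays fixed.

In \S\ref{sec:five} we give a direct construction with five rows and four columns. Along a lattice segment, the neighbors of the resulting matrix are indexed by the gaps of the semigroup $\langle N,N+1\rangle$. Such semigroups are a standard example of an integer projection \cite{BW}. This disproves the conjecture for all $m>n\geq4$, even if each polytope may use its own sublattice (Theorem~\ref{thm:neg}).

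In \S\ref{sec:three} we prove the conjecture for $n=3$, with a bound that is polynomial in $m$ as well (Theorem~\ref{thm:pos}). The proof begins with the subdivision by sizes of slacks used in \cite{HL,CHKM}. It then shows that, on each piece, it suffices to search a bounded number of lattice planes. Consequences for lattice ideals and Hilbert bases are collected in \S\ref{sec:cons}.

\section{Notation and background}

A \emph{lattice point} is a point of $\ZZ^n$, and $\|\cdot\|$ is the maximum norm. The rows of $A$ are $a_1,\dots,a_m$. Inequalities between vectors, strict or not, are coordinatewise.

We call $A$ \emph{admissible} if $Ax\leq0$ only for $x=0$. By Stiemke's lemma, this means that $A$ has rank $n$ and that $\pi A=0$ for some $\pi>0$. Repeating a row changes neither admissibility, nor the bodies $B(h)$, nor genericity.

A \emph{blocker} of $h$ is a lattice point $x$ with $Ax<(Ah)^+$. Thus the neighbors are the nonzero lattice vectors without blockers. We call $h$ \emph{free} if $0$ and $h$ are the only lattice points of $B(h)$. Since $Ah$ has entries of both signs, neither $0$ nor $h$ is a blocker. Hence free vectors are neighbors. The converse for generic matrices is well known.

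\begin{Lemma}\label{lem:free}
If $A$ is generic, then every neighbor is free.
\end{Lemma}

\begin{proof}
Let $h$ be a neighbor, and let $x\notin\{0,h\}$ be a lattice point of $B(h)$. As $x$ is not a blocker, $a_ix=a_ig$ for some $i$ and some $g\in\{0,h\}$. We have $g+B(x-g)\subseteq B(h)$, so $x-g$ is a neighbor. But $a_i(x-g)=0$.
\end{proof}

For $N\geq2$, the semigroup $\langle N,N+1\rangle$ is the union of the integer intervals $[rN,r(N+1)]$ with $r\geq0$. Its set of gaps is
\[
G_N=\{rN+s: 0\leq r<s<N\}\subset[1,N^2].
\]

\begin{Lemma}\label{lem:gaps}
The set $G_N$ is not a union of fewer than $(N-1)/2$ arithmetic progressions.
\end{Lemma}

\begin{proof}
Since $|G_N|=N(N-1)/2$, it suffices to show that a progression in $G_N$ has at most $N$ terms. Let $d$ be its difference. The claim is clear for $d\geq N$, so let $d<N$. For $r\geq d-1$ the interval $[rN,rN+r]$ contains at least $d$ consecutive elements of the semigroup, and the progression cannot cross it. So the progression lies in $[1,(d-1)N]$ or between two consecutive multiples of $N$. In both cases it has at most $N$ terms.
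\end{proof}

\section{Lawrence matrices and integer projections}\label{sec:law}

Let $P\subset[-H,H]^{d+k}$ be a polytope defined by $f$ inequalities $\ell_l(i,r)\leq b_l$, where $i\in\RR^d$ and $r\in\RR^k$. Assume that $H\geq2$ is an integer and that all coefficients, including the $b_l$, are integers of absolute value at most $H$. Put
\[
\Pi=\{j\in\ZZ^d:(j,r)\in P\text{ for some }r\in\ZZ^k\},\qquad L=(d+k+1)H^2 .
\]
On $\RR^{d+k+2}$, with coordinates $(i,r,p,q)$, consider the linear forms
\begin{equation}\label{eq:forms}
p,\qquad q,\qquad Hp\pm i_s,\qquad H(p+q)\pm r_t,\qquad b_lp+Lq-\ell_l(i,r).
\end{equation}
Let $\mathcal C$ be the pointed cone on which they are all nonnegative. Let $M$ be the matrix with one row $3\varphi+p+q$ for each form $\varphi$ in \eqref{eq:forms}. It has full column rank, so the \emph{Lawrence matrix} $\binom{M}{-M}$ is admissible.

\begin{Proposition}\label{prop:law}
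For $j\in\ZZ^d$ with $\|j\|\leq H$, let $h_j=(j,0,1,1)$.
\begin{itemize}
\item[(i)] The vector $h_j$ lies in $\mathcal C$. It is a sum of two nonzero lattice points of $\mathcal C$ if and only if $j\in\Pi$.
\item[(ii)] For the Lawrence matrix, $h_j$ is free if $j\notin\Pi$ and has a blocker if $j\in\Pi$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) The choice of $L$ gives $h_j\in\mathcal C$. The slices of $\mathcal C$ at $(p,q)=(0,0)$, $(1,0)$ and $(0,1)$ are $\{0\}$, $P$ and $\{0\}\times[-H,H]^k$, respectively. So the nontrivial decompositions of $h_j$ are exactly
\[
h_j=(j,r,1,0)+(0,-r,0,1)\quad\text{with }(j,r)\in P\cap\ZZ^{d+k}.
\]

(ii) We have $Mh_j>0$. Hence $x\in B(h_j)$ if and only if $Mx\geq0$ and $M(h_j-x)\geq0$. The first two rows of $M$ add up to $5(p+q)$, so both $x$ and $h_j-x$ then satisfy $0\leq p+q\leq2$. For a lattice point in this range, $3\varphi+p+q\geq0$ is equivalent to $\varphi\geq0$. The lattice points of $B(h_j)$ are therefore $0$, $h_j$, and the summands found in (i). These summands have $p+q=1$, so all rows of $M$ are positive on them, and they are blockers.
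\end{proof}

\section{From Lawrence matrices to generic matrices}\label{sec:gen}

Lawrence matrices are far from generic and have many more rows than columns. The next lemma corrects both features. Its first step adjoins binomials of high degree to the lattice ideal and loosely resembles the use of a regular sequence in \cite{MS}. Only low degrees matter to us, so no regularity statement is needed.

\begin{Lemma}\label{lem:gen}
For each $m$ there is a constant $c$ with the following property. Let $A$ be an admissible $m\times n$ integer matrix and let $H\geq\max(2,\|A\|)$. Then there is a generic $m\times(m-1)$ integer matrix $A'$ with $\|A'\|\leq H^c$ such that, for all nonzero $h\in\ZZ^n$ with $\|h\|\leq H$:
\begin{itemize}
\item[(i)] if $h$ is free for $A$, then $(h,0)\in\Nb(A')$;
\item[(ii)] if $h$ has a blocker for $A$, then $(h,0)\notin\Nb(A')$.
\end{itemize}
\end{Lemma}

\begin{proof}
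Call a quantity \emph{moderate} if it is bounded by a power of $H$ whose exponent depends only on $m$. Let $M$ be any admissible integer matrix with $m$ rows and moderate entries. By Cramer's rule the polytope $\{Mx\leq\mathbf 1\}$ has moderate vertices. So there is a moderate $\rho\geq1$ with
\begin{equation}\label{eq:rho}
\|x\|\leq\rho\max_i(Mx)_i\quad\text{for all real }x .
\end{equation}

\emph{Adding columns.} Clearing the denominators of a vertex of $\{\pi\geq\mathbf 1,\ \pi A=0\}$ gives a moderate positive integer vector $\pi$ with $\pi A=0$. Extend the columns of $A$ to a basis of $\pi^\perp$ by some of the vectors $\pi_1e_i-\pi_ie_1$, and let $W$ be the matrix of new columns. Then $(A\,|\,W)$ is admissible. By \eqref{eq:rho}, there is a moderate integer $t$ exceeding the norm of every point in the bodies of the vectors $(h,0)$ with $\|h\|\leq H$.

Put $A_1=(A\,|\,tW)$. For this matrix, every lattice point in such a body has its new coordinates equal to zero. So $(h,0)$ is free for $A_1$ in case (i) and has a blocker in case (ii).

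\emph{Perturbing.} Let $\rho$ satisfy \eqref{eq:rho} for $A_1$. Any $m-1$ rows of $A_1$ are independent, because the only relation among the rows is $\pi$. So for each $r$ there is a moderate lattice vector $g_r$ with $(A_1g_r)_i\leq-1$ for all $i\neq r$. Choose a moderate integer $R$ that is at least each of
\[
H,\qquad\|g_r\|,\qquad2\rho(\|A_1g_r\|+1),\qquad2\rho(\|A_1(h,0)\|+1)\quad(\|h\|\leq H).
\]
Let $u=(1,\beta,\dots,\beta^{m-2})$ with $\beta=2R+1$. Then $ux\neq0$ for every lattice point with $0<\|x\|\leq R$. Let $D=4R\sum_lu_l$, and obtain $A_2$ by adding $u/D$ to every row of $A_1$. For all real $x$,
\[
\|A_2x-A_1x\|\leq\frac{\|x\|}{4R},\qquad\text{and hence}\qquad\max_i(A_2x)_i\geq\frac{\|x\|}{2\rho}.
\]
In particular $A_2$ is admissible.

Let $g=(h,0)$ with $\|h\|\leq H$. For either $A_1$ or $A_2$, all points of the body of $g$ have norm at most $R$. For a lattice point $x$ of norm at most $R$, the vector $(A_2g)^+-A_2x$ is within $1/2$ of the integer vector $(A_1g)^+-A_1x$. So blockers remain blockers, and lattice points outside the body remain outside. This gives (i) and (ii) for $A_2$.

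Now let $g$ be any nonzero lattice vector. If $\|g\|>R$, then for some $r$ we have $(A_2g)_r>R/(2\rho)>\max(0,(A_2g_r)_r)$. The other entries of $A_2g_r$ are negative, so $g_r$ is a blocker of $g$. If $\|g\|\leq R$, then each entry of $A_2g$ is an integer plus a nonzero number of absolute value at most $1/4$, so it is nonzero. Thus $A_2$ is generic, and we take $A'=DA_2$.
\end{proof}

Applying Lemma~\ref{lem:gen} to the Lawrence matrix of Proposition~\ref{prop:law} gives the following theorem.

\begin{Theorem}\label{thm:univ}
Fix $d$, $k$ and $f$, and put $m=2(2d+2k+f+2)$. For every polytope $P$ as in \S\ref{sec:law} there is a generic $m\times(m-1)$ integer matrix $A$ with $\|A\|\leq H^{O(1)}$ such that, for $j\in\ZZ^d$ with $\|j\|\leq H$,
\[
(h_j,0)\in\Nb(A)\iff j\notin\Pi .
\]
\end{Theorem}

\section{Five rows and four columns}\label{sec:five}

For $d=k=1$ the Lawrence matrix has four columns. When $\Pi$ comes from $\langle N,N+1\rangle$, five rows are enough. Let $N\geq2$ and $T=4N^2$, and put
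\[
A_N=\begin{pmatrix}
-2&2(N+1)&2T-1&2T\\
2&-2N&-1&0\\
T&1&0&-T^2\\
-T&1&0&0\\
0&-1&-T&0
\end{pmatrix}.
\]
The last four rows are independent. With $\alpha=2NT-3$ and $\beta=2NT+3$, the positive vector
\[
\pi=\bigl(T\alpha,\ T\beta,\ 2\alpha,\ 2\beta,\ (2T-1)\alpha-\beta\bigr)
\]
satisfies $\pi A_N=0$. Hence $A_N$ is admissible.

\begin{Proposition}\label{prop:five}
For $1\leq j\leq N^2$, the vector $h_j=(j,0,0,1)$ is free for $A_N$ if $j\in G_N$, and has a blocker otherwise.
\end{Proposition}

\begin{proof}
We have $(A_Nh_j)^+=(2T-2j,\,2j,\,0,\,0,\,0)$. So a lattice point $x=(i,k,p,q)$ lies in $B(h_j)$ if and only if
\begin{align}
-2i+2(N+1)k+(2T-1)p+2Tq&\leq2T-2j,\label{e1}\\
2i-2Nk-p&\leq2j,\label{e2}\\
Ti+k&\leq T^2q,\label{e3}\\
-Ti+k&\leq0,\label{e4}\\
-k-Tp&\leq0.\label{e5}
\end{align}
We eliminate $i$ from the pairs \eqref{e1} and \eqref{e2}, \eqref{e3} and \eqref{e4}, \eqref{e1} and \eqref{e3}, and \eqref{e2} and \eqref{e4}. This gives, in order,
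\begin{align}
k+(T-1)p+Tq&\leq T,\label{e6}\\
2k&\leq T^2q,\label{e7}\\
(2N+2+2/T)k+(2T-1)p&\leq2T-2j,\label{e8}\\
-(2N-2/T)k-p&\leq2j.\label{e9}
\end{align}

Suppose $p<0$. Then $k\geq T|p|$ by \eqref{e5}. The left side of \eqref{e8} is then at least $2NT$, which is impossible.

Suppose $p=0$. Then $k\geq0$ by \eqref{e5}, and $q\geq0$ by \eqref{e7}. If $q=0$, then \eqref{e7} gives $k=0$, and \eqref{e3} and \eqref{e4} give $x=0$. If $q>0$, then \eqref{e6} gives $q=1$ and $k=0$, and \eqref{e1} and \eqref{e2} give $x=h_j$.

Suppose $p>0$. By \eqref{e9} we have $k\geq-N^2-p/2$. By \eqref{e6} and \eqref{e7} we have $(1+2/T)k+(T-1)p\leq T$. Together these give $(T-2)p\leq T+2N^2=3T/2$. Since $T\geq16$, we get $p=1$, and so $k\geq-N^2$. Now \eqref{e7} gives $q\geq0$ and \eqref{e6} gives $q\leq0$. Then \eqref{e3} and \eqref{e4} give $T|i|\leq-k<T$, so $i=0$. Thus $x=(0,-r,1,0)$ for an integer $r$, and \eqref{e1} and \eqref{e2} say that
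\[
Nr\leq j\leq(N+1)r .
\]
This forces $j\notin G_N$.

Conversely, if $j\notin G_N$, then such an $r$ exists and $1\leq r\leq N$. The point $(0,-r,1,0)$ satisfies \eqref{e1}--\eqref{e5} strictly.
\end{proof}

\begin{Example}
For $N=3$, the neighbors among $h_1,\dots,h_9$ are $h_1$, $h_2$ and $h_5$. The point $(0,-1,1,0)$ blocks $h_3$ and $h_4$. The point $(0,-2,1,0)$ blocks $h_6$, $h_7$ and $h_8$. The point $(0,-3,1,0)$ blocks $h_9$.
\end{Example}

\begin{Theorem}\label{thm:neg}
Fix $m>n\geq4$. For every $N\geq2$ there is a generic $m\times n$ integer matrix $A$ with $\|A\|\leq N^{O(1)}$ and the following property. If
\[
\Nb(A)=\bigcup_{l=1}^t(Q_l\cap\Lambda_l),
\]
where each $Q_l$ is convex and each $\Lambda_l$ is a coset of a subgroup of $\ZZ^n$, then $t\geq(N-1)/2$. In particular, the conjecture of Lov\'asz fails for $m\times n$ matrices.
\end{Theorem}

\begin{proof}
Repeat a row of $A_N$ until there are $n+1$ rows, and apply Lemma~\ref{lem:gen} with $H=T^2$. Repeat a row of the result until there are $m$ rows. We obtain a generic matrix $A$ such that, for $1\leq j\leq N^2$, the vector $(h_j,0)$ is a neighbor exactly when $j\in G_N$. For each $l$, the indices $j$ in this range with $(h_j,0)\in Q_l\cap\Lambda_l$ form an arithmetic progression, possibly empty. Now apply Lemma~\ref{lem:gaps}.
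\end{proof}

\begin{Remark}
Neighbors of nongeneric matrices are often defined by a tie-breaking rule. Each $h_j$ in Proposition~\ref{prop:five} is either free or has a lattice point strictly inside its body. So the matrices $A_N$ themselves are counterexamples under every such rule.
\end{Remark}

\section{Three columns}\label{sec:three}

In this section $A$ is a generic $m\times3$ integer matrix and $H=\max(2,\|A\|)$. The word \emph{polynomial} means bounded by $(m\log H)^{O(1)}$, with an absolute implied constant.

Suppose that $Ah$ has no zero entry. Its signs define the open convex cones
\[
C_1=\{x:a_ix<0\text{ whenever }a_ih<0\},\qquad C_2=\{y:a_iy>0\text{ whenever }a_ih>0\}.
\]
Neither contains $0$, and $h$ lies in $C=C_1\cap C_2$. A blocker of $h$ is a lattice point $x\in C_1$ such that $y=h-x\in C_2$. This description is symmetric under exchanging $(x,C_1)$ with $(y,C_2)$. We say that $h$ is \emph{blocked} if it has a blocker.

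\subsection{Cells}

Define $t_0=1$ and $t_{e+1}=\lfloor11t_e/10\rfloor+1$. Choose a sign $\sigma_i$ and an index $e_i$ for each row. The associated \emph{cell} is the finite set
\[
\Gamma=\{h\in\ZZ^3:t_{e_i}\leq\sigma_ia_ih<t_{e_i+1}\text{ for all }i\}.
\]
All points of a cell define the same cones $C_1$ and $C_2$.

\begin{Lemma}\label{lem:cells}
The neighbors are covered by polynomially many cells, all of whose points have norm $H^{O(1)}$.
\end{Lemma}

\begin{proof}
A neighbor $h$ is free by Lemma~\ref{lem:free}. So it is not a sum of two nonzero lattice points of the closure of $C$. This closure is a pointed cone. Its extreme rays are spanned by cross products of rows, which have norm at most $2H^2$. Write $h$ as a nonnegative combination of three of these vectors. Either all coefficients are less than $1$, or $h$ is one of the vectors. Hence $\|h\|\leq6H^2$ and $|a_ih|\leq18H^3$.

Since $t_e\geq(11/10)^e$, only $O(\log H)$ indices $e$ occur. The cells that contain neighbors therefore lie in distinct regions of an arrangement of $O(m\log H)$ planes $a_ix=\pm(t_e-\frac12)$. There are $O((m\log H)^3)$ such regions. The bound on the norms follows from Cramer's rule.
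\end{proof}

Fix one of these cells $\Gamma$. Let $V$ be the real span of $\Gamma-\Gamma$, and let $v_1,\dots,v_d\in\Gamma-\Gamma$ be a basis of $V$. For $h\in\Gamma$ we have $|a_iv_l|\leq|a_ih|/10$ for all $i$ and $l$. Therefore
\begin{equation}\label{eq:room}
h+\sum_ls_lv_l\in C\quad\text{whenever }\sum_l|s_l|<10 .
\end{equation}

\begin{Lemma}\label{lem:round}
Let $h\in\Gamma$, and let $x$ be a real point of $C_1\cap(h-C_2)$. Let $\lambda_0+\lambda_1+\lambda_2=1$ with $\lambda_0,\lambda_1\geq1/6$ and $\lambda_2\geq0$. Put $\xi=\lambda_1h+\lambda_2x$. Then
\[
\xi+\sum_ls_lv_l\in C_1\cap(h-C_2)\quad\text{whenever }\sum_l|s_l|\leq3/2 .
\]
In particular, if $\xi+V$ contains a lattice point, then it contains a blocker of $h$.
\end{Lemma}

\begin{proof}
Put $z=\sum s_lv_l$. Then
\[
\xi+z=\lambda_1(h+z/\lambda_1)+\lambda_2x,\qquad h-\xi-z=\lambda_0(h-z/\lambda_0)+\lambda_2(h-x).
\]
By \eqref{eq:room}, these points lie in $C_1$ and $C_2$, respectively. For the last statement, subtract integer multiples of the $v_l$ from the lattice point until every $|s_l|\leq1/2$.
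\end{proof}

\subsection{Blockers in a lattice plane}

For an integer linear form $\nu$, define the convex set
\[
Q_1(\nu)=\conv\bigl(C_1\cap\ZZ^3\cap\{\nu=1\}\bigr)+\conv\bigl(C_2\cap\ZZ^3\cap\{\nu=0\}\bigr).
\]
Define $Q_2(\nu)$ in the same way, with $C_1$ and $C_2$ exchanged.

\begin{Lemma}\label{lem:plane}
Let $h\in C\cap\ZZ^3$ with $\nu(h)=1$. Then $h$ has a blocker $x$ with $\nu(x)=1$ if and only if $h\in Q_1(\nu)$. It has a blocker with $\nu(x)=0$ if and only if $h\in Q_2(\nu)$.
\end{Lemma}

\begin{proof}
By symmetry we treat only the first statement, whose forward direction is clear. Work in the plane $\nu=1$, and let $D_1$ and $D_2$ be its intersections with $C_1$ and $h-C_2$. Then $h\in D_1\setminus D_2$. Moreover, $D_2$ contains the open ray from $h$ through any of its points.

Suppose that $h\in Q_1(\nu)$, but that $D_1\cap D_2$ has no lattice point. Some lattice polygon in $D_1$ meets some lattice polygon in $D_2$, where degenerate polygons are allowed. An extreme point $\xi$ of their intersection cannot be a vertex of either polygon. So $\xi$ is the crossing point of two nonparallel edges, and it is interior to both.

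Take affine coordinates with origin $\xi$ and with these edges along the axes. We can arrange that:
\begin{itemize}
\item $h=(-\alpha,-\beta)$ with $\alpha,\beta\geq0$;
\item $x=(1,0)$ is an endpoint of the edge in $D_1$;
\item $u=(0,-1)$ is an endpoint of the edge in $D_2$.
\end{itemize}
The segment $[h,x]\subset D_1$ meets the second axis at $\zeta=(0,-\beta/(1+\alpha))$. If $\beta\geq1+\alpha$, then $u\in[\xi,\zeta]\subset D_1$. Otherwise $\zeta\in[\xi,u]\subset D_2$. Then $\zeta\neq h$, and $x$ lies on the ray from $h$ through $\zeta$, so $x\in D_2$. In both cases $D_1\cap D_2$ contains a lattice point, a contradiction.
\end{proof}

\subsection{The neighbors in a cell}

A bar will denote images in $\RR^3/V$. The image of $\ZZ^3$ is a lattice of rank $3-d$, and all points of $\Gamma$ have the same image $\bar h$.

\begin{Lemma}\label{lem:prim}
If $\Gamma$ contains a neighbor, then $\bar h$ is a nonzero primitive vector. In particular $d\leq2$.
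\end{Lemma}

\begin{proof}
Otherwise $\bar h$ is $k$ times a lattice vector for some $k\geq2$. For any $h\in\Gamma$, apply Lemma~\ref{lem:round} with $x=h/2$, $\lambda_1=\lfloor k/2\rfloor/k$ and $\lambda_2=0$. It shows that $h$ is blocked.
\end{proof}

From now on we assume that $\bar h$ is primitive. We will use the following theorem of Cook, Hartmann, Kannan and McDiarmid \cite{CHKM}. If a rational polyhedron in $\RR^n$ is given by $m$ inequalities of bit size at most $\phi$, then the convex hull of its lattice points is a polyhedron with at most $2m^n(6n^2\phi)^{n-1}$ vertices.

\begin{Proposition}\label{prop:d2}
If $d=2$, then the neighbors in $\Gamma$ are the lattice points of polynomially many polytopes of dimension at most two.
\end{Proposition}

\begin{proof}
Let $\nu$ be the integer form that vanishes on $V$ and equals $1$ on $\Gamma$. It is primitive and proportional to $v_1\times v_2$, so its coefficients are $H^{O(1)}$.

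Suppose that $h\in\Gamma$ has a blocker $x$ with $\nu(x)=k\geq2$. Apply Lemma~\ref{lem:round} with
\[
\lambda_0=\frac{k-1}{2k},\qquad\lambda_1=\frac12,\qquad\lambda_2=\frac1{2k}.
\]
Here $\nu(\xi)=1$, so $h$ has a blocker on the plane $\nu=1$. By symmetry, a blocker with $\nu(x)\leq-1$ yields one on the plane $\nu=0$. By Lemma~\ref{lem:plane}, the set of neighbors in $\Gamma$ is therefore
\[
\Gamma\setminus\bigl(Q_1(\nu)\cup Q_2(\nu)\bigr).
\]

For lattice points, the strict inequalities defining $C_1$ and $C_2$ can be replaced by $a_ix\leq-1$ and $a_iy\geq1$. So, by \cite{CHKM}, each $Q_i(\nu)$ is a Minkowski sum of two polyhedra with polynomially many vertices. It thus has polynomially many vertices itself. Since it lies in the plane $\nu=1$, it is an intersection of polynomially many half-planes.

The boundary lines of these half-planes divide the plane into polynomially many relatively open convex faces. On each face $F$, membership in $Q_1(\nu)$ and in $Q_2(\nu)$ is constant. The required polytopes are the sets $\conv(\Gamma\cap F)$, for the faces $F$ outside both.
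\end{proof}

\begin{Proposition}\label{prop:d1}
If $d=1$, then the neighbors in $\Gamma$ are the lattice points of at most five segments.
\end{Proposition}

\begin{proof}
Write $\Gamma=\{h_0+j\kappa:0\leq j\leq s\}$ with $\kappa$ primitive, and take $v=v_1=s\kappa$. Remove from $\Gamma$ its longest initial run and its longest final run of blocked points, and call the rest $\Gamma'$. Let $h\in\Gamma'$ be blocked, let $x$ be any blocker of $h$, and put $y=h-x$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:stuck}
x\pm v\notin C_1\quad\text{and}\quad y\pm v\notin C_2 .
\end{equation}
If $x+v\in C_1$, then $x+j\kappa\in C_1$ for $0\leq j\leq s$. So every point of $\Gamma$ from $h$ onward is blocked, contrary to $h\in\Gamma'$. The other three cases are the same.

It follows that
\begin{equation}\label{eq:margin}
\bar x-\tfrac12\bar h\notin\bar C_1\quad\text{and}\quad\bar y-\tfrac12\bar h\notin\bar C_2 .
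\end{equation}
Indeed, suppose that $\eta\in C_1$ has image $\bar x-\frac12\bar h$. By \eqref{eq:room}, the points $\eta+\frac12h+tv$ with $|t|\leq1$ lie in $C_1$. They also lie on the line $x+\RR v$. By convexity, $C_1$ then contains $x+v$ or $x-v$, contrary to \eqref{eq:stuck}. The second statement is symmetric.

\emph{Step 2.} Choose a basis of the quotient lattice in which $\bar h=(1,0)$. Write $\bar x=(w,z)$, so that $\bar y=(1-w,-z)$. If $z=0$, then $\bar x$ or $\bar y$ is a positive integer multiple of $\bar h$, which contradicts \eqref{eq:margin}. So $z\neq0$. We claim that $z$ divides $w$ or $w-1$.

To prove this we may assume $z>0$. Consider the lattice point
\[
\bar p=(\lceil w/z\rceil,1)=\lambda_1\bar h+\lambda_2\bar x,\qquad\lambda_1=\lceil w/z\rceil-w/z,\quad\lambda_2=1/z ,
\]
and put $\lambda_0=1-\lambda_1-\lambda_2$. Both $\lambda_0$ and $\lambda_1$ are nonnegative integer multiples of $1/z$. We have $\lambda_1=0$ exactly when $z\mid w$, and $\lambda_0=0$ exactly when $z\mid w-1$.

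Suppose that both are positive. Since $\bar h-\bar p=\lambda_0\bar h+\lambda_2\bar y$, symmetry allows us to assume $\lambda_2\leq\lambda_1\leq\lambda_0$. Then $\lambda_1+\lambda_2\leq2/3$. So there is a positive integer $t$ with
\[
1/3\leq t(\lambda_1+\lambda_2)\leq2/3 ,
\]
and for this $t$ we have $t\lambda_1\geq1/6$. The point $\xi=t\lambda_1h+t\lambda_2x$ maps to the lattice point $t\bar p$. Hence $x'=\xi+s'v$ is a lattice point for some $|s'|\leq1/2$. By Lemma~\ref{lem:round}, both $x'$ and $x'+v$ are blockers of $h$. This contradicts \eqref{eq:stuck} applied to $x'$, and the claim follows.

\emph{Step 3.} By Step 2, either $\bar x$ or $\bar y$ equals $|z|(\omega,\epsilon)$, with $\omega\in\ZZ$ and $\epsilon=\pm1$. Suppose it is $\bar x$. Then $(\omega,\epsilon)\in\bar C_1$. On the other hand $(\omega-1,\epsilon)\notin\bar C_1$, since otherwise
\[
\bar x-\tfrac12\bar h=|z|(\omega-1,\epsilon)+(|z|-\tfrac12)\bar h\in\bar C_1 .
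\]
As $\bar C_1+\bar h\subseteq\bar C_1$, these two conditions determine $\omega$ from $\epsilon$ and $\Gamma$.

Let $\nu$ be the integer form given on the quotient by $(w',z')\mapsto w'-\epsilon\omega z'$. It equals $1$ on $\Gamma$ and vanishes at $x$, so $h\in Q_2(\nu)$. If instead $\bar y=|z|(\omega,\epsilon)$, the same argument gives $h\in Q_1(\nu)$, again for a form $\nu$ determined by $\epsilon$ and $\Gamma$.

So the blocked points of $\Gamma'$ lie in at most four convex sets $Q_i(\nu)$. By Lemma~\ref{lem:plane}, every point of $\Gamma$ in one of these sets is blocked. The neighbors in $\Gamma$ are thus obtained from $\Gamma'$ by deleting at most four intervals.
\end{proof}

\begin{Theorem}\label{thm:pos}
For every generic $m\times3$ integer matrix $A$, the set $\Nb(A)$ is the set of lattice points in a union of $(m\log H)^{O(1)}$ polytopes of dimension at most two. In particular, the conjecture of Lov\'asz holds for $n=3$.
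\end{Theorem}

\begin{proof}
By Lemmas~\ref{lem:cells} and~\ref{lem:prim}, the neighbors lie in polynomially many cells, each with $d\leq2$ and $\bar h$ primitive. A cell with $d=0$ is a single point. The other cells are covered by Propositions~\ref{prop:d2} and~\ref{prop:d1}.
\end{proof}

\begin{Remark}
The same argument recovers Scarf's case $n=2$. There only cells with $d\leq1$ contain neighbors. When $d=1$, the image of every lattice point is an integer multiple of $\bar h$, so \eqref{eq:margin} shows that $\Gamma'$ consists of neighbors. The case $n=1$ is trivial. Together with Theorems~\ref{thm:neg} and~\ref{thm:pos}, this decides the conjecture for all $m>n\geq1$.
\end{Remark}

\section{Consequences of the main theorems}\label{sec:cons}

\subsection{Generators of lattice ideals}

Let $K$ be a field. For $h\in\ZZ^n$ put $f_h=\mathbf x^{(Ah)^+}-\mathbf x^{(-Ah)^+}\in K[x_1,\dots,x_m]$. The lattice ideal $I_A=\langle f_h:h\in\ZZ^n\rangle$ has codimension $n$. For generic $A$, its unique minimal binomial generating set consists of one $f_h$ for each pair $\pm h$ of neighbors \cite{PS}. Our results thus have the following algebraic form.

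\begin{Corollary}
For generic lattice ideals of codimension at most three, the minimal generators are indexed by the lattice points of polynomially many polytopes. In every codimension $n\geq4$, there are generic lattice ideals in $n+1$ variables that require exponentially many.
\end{Corollary}

\subsection{Hilbert bases}

The \emph{Hilbert basis} of a pointed rational cone is the set of its nonzero lattice points that are not sums of two nonzero lattice points of the cone.

\begin{Corollary}
For every $N\geq2$ there is a pointed cone in $\RR^4$, defined by ten inequalities with integer coefficients $N^{O(1)}$, whose Hilbert basis is not the set of lattice points in a union of fewer than $(N-1)/2$ convex sets.
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{prop:law}(i) to
\[
P=\{(i,r):Nr\leq i\leq(N+1)r,\ 0\leq r\leq N\},\qquad H=N(N+1).
\]
For $1\leq j\leq N^2$, the point $h_j$ belongs to the Hilbert basis of $\mathcal C$ exactly when $j\in G_N$. The result follows from Lemma~\ref{lem:gaps}.
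\end{proof}

\end{document}
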